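\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sCM}{\underline{\CM}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vt}{\vec{t}}
\newcommand{\vw}{\vec{\omega}}

\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
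\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Planar 2-representation-finite algebras]{Planar 2-representation-finite algebras and plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to derived equivalence the 2-representation-finite algebras with acyclic quiver which come from planar quivers with potential. Their derived categories are the categories of graded matrix factorizations of $x^k-y^l$, $y(x^k-y^l)$ and $xy(x^k-y^l)$, subject to one congruence on $k$ and $l$. Two such algebras are derived equivalent precisely when they have the same number of simple modules and the same Calabi--Yau dimension. Quivers with potential on other oriented surfaces with boundary give no further examples. These results follow from a classification of all twisted fractionally Calabi--Yau algebras of this shape.
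\end{abstract}

\maketitle

\section{Introduction}

An algebra $\Lambda$ of global dimension at most 2 is encoded by a quiver with potential $(Q,W)$. Attaching a 2-cell to $Q$ along each term of $W$ gives a CW complex, the \emph{canvas} of $(Q,W)$. We call $\Lambda$ \emph{bordered} if its Gabriel quiver is acyclic and the canvas embeds in an oriented surface with non-empty boundary. We call it \emph{planar} if the canvas is moreover simply connected, see Definition~\ref{def:bordered}. In this article we determine:
\begin{enumerate}
\item the derived categories of the bordered 2-representation-finite algebras,
\item the derived categories of the bordered twisted fractionally Calabi--Yau algebras, and
\item the invertible polynomials in two variables whose category of graded matrix factorizations is the derived category of some 2-representation-finite algebra.
\end{enumerate}

The motivation is the search for an analog of Gabriel's theorem in higher Auslander--Reiten theory. Recall that $\Lambda$ is \emph{2-representation-finite} if it has a 2-cluster-tilting module. Herschend and Iyama \cite{HI1} showed that these algebras are the truncations of the selfinjective quivers with potential. They singled out the planar ones, gave three infinite families of them (triangles, squares and polygons), and asked whether there are others up to mutation. Pasquali \cite{Pa} found many others among Postnikov diagrams with a rotational symmetry.

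The available classifications concern piecewise hereditary algebras. Iyama and Oppermann \cite{IO} treated the iterated tilted algebras, and Jasso \cite{Ja} the algebras derived equivalent to a weighted projective line. Both start from a known derived category and search it for 2-representation-finite algebras. For planar algebras the derived category is not known in advance, and it is usually not piecewise hereditary.

Our answer is in terms of the polynomials in Table~\ref{table}. For such a polynomial $f$, let $\D_f$ be the stable category of Cohen--Macaulay modules over $\CC[x,y]/(f)$, graded by the largest possible group. The table lists the rank $\mu$ of the Grothendieck group of $\D_f$, its Calabi--Yau dimension $\hat c$, and an integer $m$. We say that $f$ is \emph{admissible} if
\[
k\equiv 0,\ 1\text{ or }-1 \pmod m .
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
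\begin{tabular}{clllll}
\hline
Type & $f$ & Range & $\mu$ & $1-\hat c/2$ & $m$\\
\hline
I & $x^k-y^l$ & $k,l\ge2$, $n\ge5$ & $(k-1)(l-1)$ & $n/(kl)$ & $n/\gcd(n,k)$\\
II & $y(x^k-y^l)$ & $k\ge2$, $l\ge1$ & $kl+1$ & $n/(kl+k)$ & $n/\gcd(n,k-1)$\\
III & $xy(x^k-y^l)$ & $k,l\ge1$ & $(k+1)(l+1)$ & $n/(kl+n)$ & $n/\gcd(n,k)$\\
\hline
\end{tabular}
\smallskip
\caption{The invertible polynomials in two variables, other than $x^2-y^2$. Here $n=k+l$.}
\label{table}
\end{table}

\begin{theorem}[see Theorem~\ref{thm:2RF}]\label{intro:2RF}
Every bordered 2-representation-finite algebra is planar. The derived categories of these algebras are precisely the categories $\D_f$ with $f$ admissible. Two of these algebras are derived equivalent if and only if they have the same number of simple modules and their basic 2-cluster-tilting modules have the same number of indecomposable summands.
\end{theorem}

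The entries with $\hat c<1$ are the simple singularities, and the admissible ones are those of type $D$, including $D_3=A_3$. This agrees with \cite{IO}. The entries with $\hat c=1$ give the tubular types $(2,4,4)$ and $(2,3,6)$ of \cite{Ja}. The remaining admissible entries give infinitely many derived categories which are not piecewise hereditary.

A 2-representation-finite algebra is twisted fractionally Calabi--Yau \cite{HI2}; see \cite{CDIM,CIM} for recent work on this class of algebras. This weaker property already determines the derived category.

\begin{theorem}[see Theorem~\ref{thm:CY}]\label{intro:CY}
A bordered algebra is twisted fractionally Calabi--Yau if and only if its derived category is equivalent to $\D_f$ for some $f$ in Table~\ref{table}. In this case the algebra is planar, and its derived category is determined by $\mu$ and $\hat c$.
\end{theorem}

The congruence comes from the next result, which makes no assumption on the shape of the algebra.

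\begin{theorem}[see Theorem~\ref{thm:admissible}]\label{intro:admissible}
The category $\D_f$ is the derived category of a 2-representation-finite algebra if and only if $f$ is admissible. In this case the algebra can be chosen to be planar.
\end{theorem}

For example, the tensor product of the linearly oriented quivers $A_{k-1}$ and $A_{l-1}$ is derived equivalent to a 2-representation-finite algebra exactly when $k\equiv0,\pm1$ modulo $(k+l)/\gcd(k,l)$. This congruence was found by Pasquali, Th\"ornblad and Zimmermann \cite{PTZ} as the condition for a symmetric Postnikov diagram to exist. Together with \cite{Pa}, their result gives the existence statement in type I. What is new in that type is that the congruence obstructs all tilting complexes.

To prove Theorem~\ref{intro:CY}, we realize a bordered algebra as the directed Fukaya category of a collection of curves on a surface. The Calabi--Yau property makes the monodromy periodic, and this forces the corresponding fibred link to be the link of a weighted homogeneous curve singularity. The surface is the conjugate surface of dimer theory \cite{GK,STWZ}. Lefschetz fibrations were attached to dimer models on a torus in \cite{FU1}, and links were attached to plabic graphs in \cite{FPST,GL}. The obstruction in Theorem~\ref{intro:admissible} comes from crepant resolutions of threefolds, following the approach of \cite{BIKR,IW} to $cA$ singularities.

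Our classification is up to derived equivalence; we do not list the individual algebras in each class. It does not cover algebras whose quiver has oriented cycles, or potentials which are not bordered, such as those of tubular type $(2,2,2,2;\lambda)$.

We work over $\CC$. Algebras are finite dimensional, basic, connected and different from $\CC$, except where we say otherwise. Modules are finitely generated right modules. We write $\Db(\Lambda)$ for the bounded derived category of $\Lambda$ and $\nu$ for its Serre functor, and we put $\nu_2=\nu[-2]$.

\section{Preliminaries}

\subsection{Invertible polynomials in two variables}\label{sec:invertible}

Let $S=\CC[x,y]$ and $g=x^k-y^l$, let $f\in\{g,yg,xyg\}$ be as in Table~\ref{table}, and put $R=S/(f)$. These rings are graded by the rank one group
\[
\LL=(\ZZ\vx\oplus\ZZ\vy)/(k\vx-l\vy).
\]
Put $\vc=\deg f$, $\vt=\vx+\vy$ and $\vw=\vc-\vt$. Let $\delta\colon\LL\to\QQ$ be the homomorphism with $\delta(\vc)=1$. In the range of the table we have $\delta(\vw)>0$. The group $\LL/\ZZ\vt$ is cyclic of order $n$, and $m$ is the order of $\vc$ in it.

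In $\D_f=\sCM^{\LL}R$ we have $[2]\cong(\vc)$. By Auslander--Reiten duality, the Serre functor is $(\vw)$. Hence $\nu_2\cong(-\vt)$, and $\D_f$ is fractionally Calabi--Yau of dimension $\hat c=2\delta(\vw)$.

Transposing the matrix of exponents of $f$ gives, in the three types respectively,
\[
\check f=x^k+y^l,\qquad \check f=x^k+xy^{l+1},\qquad \check f=x^{k+1}y+xy^{l+1}.
\]
The Milnor number of $\check f$ is the number $\mu$ in Table~\ref{table}.

\begin{theorem}[{\cite{HS}, and \cite{FU2} in type I}]\label{thm:HS}
The category $\D_f$ is equivalent to the derived category of the directed Fukaya category of a distinguished basis of vanishing cycles of $\check f$.
\end{theorem}

\begin{lemma}\label{lem:weights}
The link of $\check f$ is determined up to isotopy by $\mu$ and $\hat c$.
\end{lemma}

\begin{proof}
Let $q_1,q_2$ be the weights for which $\check f$ has degree $1$. Their sum is the sum of the entries of the inverse exponent matrix, so it equals $\delta(\vt)=1-\hat c/2$. Since $\mu=(1/q_1-1)(1/q_2-1)$ and $\mu\geq2$, we get $q_1q_2=\hat c/(2\mu-2)$. Thus the pair of weights is determined. The polynomials with given weights and an isolated singularity form a connected family, so their links are isotopic.
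\end{proof}

\subsection{Quivers with potential and 2-representation-finite algebras}

Let $(Q,W)$ be a finite connected quiver with potential. We assume that $W$ is a linear combination, with non-zero coefficients, of finitely many distinct cycles of length at least $3$. We call these cycles \emph{faces}. A \emph{cut} is a set $C$ of arrows such that each face passes through $C$ exactly once. Giving degree $1$ to the arrows in $C$ and degree $0$ to the others makes $\Jac(Q,W)$ a graded algebra. Its degree zero part $\Jac(Q,W)_C$ has quiver $Q\setminus C$ and relations $\partial_aW$ for $a\in C$. The cut is \emph{algebraic} if $\Jac(Q,W)_C$ has global dimension at most $2$ and these relations form a minimal system.

\begin{definition}\label{def:bordered}
An algebra is \emph{bordered} if it is isomorphic to $\Jac(Q,W)_C$ for an algebraic cut $C$, where $Q\setminus C$ is acyclic and the canvas $\X$ of $(Q,W)$ embeds in a compact connected oriented surface with non-empty boundary. It is \emph{planar} if in addition $\X$ is simply connected.
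\end{definition}

A simply connected such canvas has a neighbourhood which is a disc. So in the second case $(Q,W)$ is planar in the sense of \cite{HI1}.

An algebra $\Lambda$ of finite global dimension is \emph{twisted fractionally Calabi--Yau} of dimension $a/b$ if $\nu^b\Lambda\cong\Lambda[a]$ for some $b>0$. Then $\nu^b[-a]$ is induced by an automorphism of $\Lambda$, see \cite[Prop.~4.3]{HI2}. In particular it permutes the simple modules.

\begin{theorem}\label{thm:HI}
\begin{enumerate}
\item \cite[Sec.~3]{HI1} If $\Jac(Q,W)$ is finite dimensional and selfinjective, then every cut $C$ is algebraic. Moreover $\Jac(Q,W)_C$ is 2-representation-finite, and its 3-preprojective algebra is $\Jac(Q,W)$.
\item \cite[Thm.~1.1]{HI2} Let $\Lambda$ be 2-representation-finite with $\mu$ simple modules, and let its basic 2-cluster-tilting module have $b$ indecomposable summands. Then $\Lambda$ is twisted fractionally Calabi--Yau of dimension $2(1-\mu/b)$.
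\item \cite{Iy,IO} If $\Lambda$ is 2-representation-finite, then $\U=\add\{\nu_2^j\Lambda\mid j\in\ZZ\}$ is a 2-cluster-tilting subcategory of $\Db(\Lambda)$, and $\U[2]=\U$.
\end{enumerate}
\end{theorem}

In (2) we have $b=\sum_i(h_i+1)$, where $h_i$ is the degree of the socle of the $i$-th indecomposable projective module over the 3-preprojective algebra.

\subsection{Directed Fukaya categories of surfaces}

Let $\Sigma$ be a compact exact symplectic surface with boundary, equipped with a line field. Let $V_1,\dots,V_\mu$ be graded exact non-separating simple closed curves in $\Sigma$, in general position. Their \emph{directed Fukaya category} $\A$ has objects $\Delta_1,\dots,\Delta_\mu$. The space $\hom(\Delta_i,\Delta_j)$ has basis $V_i\cap V_j$ for $i<j$, is $\CC$ for $i=j$, and is zero for $i>j$. The $A_\infty$-operations count, with signs, the immersed polygons with convex corners whose sides lie on the curves in increasing order \cite[Sec.~13b]{Se}. We write $\Db(\A)$ for the derived category of $\A$.

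The $V_i$ are the vanishing cycles of a Lefschetz fibration over the disc. Its total space $E$ is a Weinstein domain. The boundary $\partial E$ has an open book with page $\Sigma$, whose monodromy is the product of right-handed Dehn twists
\[
h=\tau_{V_1}\cdots\tau_{V_\mu}.
\]
We use the following standard results.

\begin{theorem}\label{thm:Seidel}
\begin{enumerate}
\item \cite[Lemma~5.23, Cor.~17.17]{Se} There is an exact functor $\Phi$ from $\Db(\A)$ to the derived Fukaya category of $\Sigma$ with $\Phi\Delta_i=V_i$. Up to shifts, it takes iterated mutations of $(\Delta_1,\dots,\Delta_\mu)$ to the corresponding iterated Hurwitz moves of $(V_1,\dots,V_\mu)$.
\item \cite[Sec.~18]{Se}, \cite[Cor.~1.17]{GPS2} The category $\Db(\A)$ is equivalent to the derived partially wrapped Fukaya category of $E$ stopped at a page (see also the surgery description in \cite{EL}). The latter is invariant under deformations of the Liouville pair $(E,\Sigma)$, see \cite{GPS1}.
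\end{enumerate}
\end{theorem}

Mutating the last object of a full exceptional collection past all the others applies $\nu$ to it, up to shift. The corresponding Hurwitz moves apply $h$ to the last curve and do not change the monodromy. Iterating, we obtain from (1) that
\begin{equation}\label{eq:Serre}
\Phi(\nu^j\Delta_i)\cong h^j(V_i)\quad\text{up to shift, for all }j\ge0.
\end{equation}

\begin{proposition}\label{prop:link}
Suppose that $\partial E\cong S^3$. Then $\Db(\A)$ depends only on the isotopy class of the binding, as an oriented link in $S^3$.
\end{proposition}

\begin{proof}
The contact structure on $\partial E$ is fillable, hence standard \cite{El}. Therefore $E$ is deformation equivalent to the standard ball \cite[Thm.~16.5]{CE}. In particular it has only one grading.

An oriented fibred link determines its open book. So if two such fibrations have isotopic bindings, there is a contactomorphism of the standard sphere taking a page of one to a page of the other, up to deformation of the Liouville form on the page. This contactomorphism is isotopic to the identity \cite{El}. Hence the two Liouville pairs are deformation equivalent, and Theorem~\ref{thm:Seidel}(2) applies.
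\end{proof}

\subsection{Plabic graphs and modules of rank one}

Suppose that $n=k+l\geq3$, and let $G$ be a reduced plabic graph for the top cell of the Grassmannian $\mathrm{Gr}(k,n)$, see \cite{Po}. We take $G$ to be bipartite and without bivalent nodes. Its $kl+1$ regions are labelled by $k$-subsets $I\subset\ZZ/n$. The dual quiver $Q_G$ tiles a disc by oriented faces. The \emph{dimer algebra} $A$ is the path algebra of $Q_G$ modulo one relation for each internal arrow, which equates the two paths completing that arrow to a face.

We regard $S/(g)$ as graded by $\LL/\ZZ\vt=\ZZ/n$, and put $t=xy$. Jensen, King and Su \cite{JKS} attach to each $k$-subset $I$ a graded Cohen--Macaulay $S/(g)$-module $M_I$ of rank one. It is a sum of $n$ copies of $\CC[t]$, and $x$ and $y$ act between consecutive copies by $1$ or $t$. Its grading lifts to $\LL$, and a degree shift rotates $I$.

\begin{theorem}[{\cite[Thm.~10.3]{BKM}}]\label{thm:BKM}
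Let $T_G$ be the direct sum of the $M_I$ over all labels $I$ of $G$. Then $\End^{\ZZ/n}(T_G)\cong A$. Each $\Hom^{\ZZ/n}(M_I,M_J)$ is free of rank one over $\CC[t]$, the arrows are homogeneous generators, and each face gives $t$. The $n$ boundary vertices correspond to the shifts of $S/(g)$. Each boundary arrow is multiplication by $x$ or by $y$.
\end{theorem}

If $k=1$ or $l=1$, then $Q_G$ is an oriented $n$-gon and the statement is immediate.

\section{Proofs of the main results}

We first prove Theorem~\ref{intro:CY}. Fix a bordered algebra $\Lambda=\Jac(Q,W)_C$ with canvas $\X$. Number its vertices $1,\dots,\mu$ so that every arrow outside $C$ increases the number. Every arrow of $C$ lies on a face, so it decreases the number, and each face is a simple cycle.

The embedding of $\X$ orders the arrows at each vertex cyclically. By a \emph{corner} we mean the angle between two consecutive arrows. For each vertex $i$, take an oriented circle $V_i$ with one marked point for each arrow at $i$, in anticlockwise order. The segments of $V_i$ then correspond to the corners at $i$. For each arrow $a\colon i\to j$, plumb annular neighbourhoods of $V_i$ and $V_j$ at the points marked $a$, so that $(V_i,V_j)$ is a positive frame there.

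Follow a face in the direction of its arrows. Its corners give a closed chain of segments. All of them are traversed positively if the face is clockwise, and all negatively if it is anticlockwise. In both cases the chain turns left at every crossing, so it runs parallel to a boundary circle of the plumbing. Cap this circle with a disc. Doing so for every face gives an oriented surface $\Sigma$.

The components of $\Sigma\setminus\bigcup V_i$ are one polygon for each face, and collars of the boundary circles of $\Sigma$. At a crossing $a\colon i\to j$, let $V_i$ point east and $V_j$ north. Then a polygon can only occupy the north-west or the south-east quadrant. Consequently:
\begin{itemize}
\item[$(*)$] At each crossing, two opposite quadrants lie in collars. Each segment has a collar on at least one side, and on both sides if its corner does not belong to a face.
\end{itemize}

\begin{lemma}\label{lem:surface}
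The classes of the $V_i$ are part of a basis of $H_1(\Sigma;\ZZ)$. The open book with page $\Sigma$ and monodromy $h=\tau_{V_1}\cdots\tau_{V_\mu}$ has total space the connected sum of $b_1(\X)$ copies of $S^1\times S^2$.
\end{lemma}

\begin{proof}
Since $\X$ is not a closed surface, some vertex $i_1$ has a corner which belongs to no face. By $(*)$, there is a proper arc $\alpha_{i_1}$ in $\Sigma$ which crosses the corresponding segment once and meets no other curve.

Choose a spanning tree of $Q$ rooted at $i_1$, and list the vertices as $i_1,\dots,i_\mu$ with parents before children. For $i\neq i_1$, let $\alpha_i$ be an arc through the crossing which joins $i$ to its parent, running between the two collar quadrants. These arcs can be taken disjoint. The arc $\alpha_{i_s}$ crosses $V_{i_s}$ once and misses $V_{i_{s'}}$ for $s'>s$. This proves the first claim.

Cut along $\alpha_{i_1},\alpha_{i_2},\dots$ in turn, each time deleting the corresponding Dehn twist from $h$. Each step is a destabilization of the open book. We end with a connected surface $\Sigma_0$ and the identity monodromy. Attaching a disc to $\Sigma$ along each $V_i$ gives a space homotopy equivalent to $\X$, so $\chi(\Sigma_0)=\chi(\Sigma)+\mu=\chi(\X)$. Both $\Sigma_0$ and $\X$ are homotopy equivalent to connected graphs. Hence $b_1(\Sigma_0)=b_1(\X)$, and the second claim follows.
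\end{proof}

\begin{proposition}\label{prop:Fukaya}
The surface $\Sigma$ has an exact symplectic structure and a line field for which the $V_i$ are exact and graded, and for which there is an equivalence $\Db(\A)\simeq\Db(\Lambda)$ taking the $\Delta_i$ to the simple modules.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:surface}, we can add a closed form to any Liouville form to make all $V_i$ exact, enlarging the collars if necessary. For the same reason there is a line field for which all $V_i$ have winding number zero.

An immersed polygon with sides on the $V_i$ has multiplicity zero on the collars. By $(*)$, its interior does not meet any $V_i$. So the only such polygons are those of the faces. A face consists of a path $a_1\cdots a_r$ in $Q\setminus C$ and an arrow $a\in C$. Its polygon contributes a term $\pm a$ to the product of $a_1,\dots,a_r$ in $\A$. Apart from the units, there are no other products.

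For each face we have $\deg a=\sum_s\deg a_s+2-r$. Hence the function given by $\deg-1$ outside $C$ and by $2-\deg$ on $C$ is a cellular $1$-cocycle on $\X$. Shifting the curves changes it by an arbitrary coboundary. We may also alter the line field by a class in $H^1(\Sigma;\ZZ)$ vanishing on all $V_i$, that is, by an arbitrary class in $H^1(\X;\ZZ)$. So we can make the cocycle zero. Then the arrows outside $C$ have degree $1$ in $\A$, and those in $C$ have degree $2$. Since $H^2(\X;\CC^\times)=0$, we can rescale the arrows so that the coefficient of each polygon is the coefficient of its face in $W$.

The Koszul dual of $\A$ is now the dg path algebra with the arrows of $Q\setminus C$ in degree $0$ and, for each $a\in C$, one generator of degree $-1$ with differential $\partial_aW$. Since $C$ is algebraic, this dg algebra is quasi-isomorphic to $\Lambda$, see \cite[Sec.~6]{Ke}. Thus $\A$ is the $A_\infty$-category of the simple $\Lambda$-modules, and these generate $\Db(\Lambda)$.
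\end{proof}

\begin{proposition}\label{prop:periodic}
Suppose that $\Lambda$ is twisted fractionally Calabi--Yau. Then $h$ is freely isotopic to a periodic diffeomorphism $\psi\neq1$.
\end{proposition}

\begin{proof}
For essential exact simple closed curves $\alpha$ and $\beta$, the dimension of $HF(\alpha,\beta)$ is at least their geometric intersection number. Indeed, the Floer complex splits according to pairs of lifts to the universal cover, and each pair with linked endpoints contributes a summand of odd dimension.

By assumption, the objects $\nu^j\Delta_i$ fall into finitely many isomorphism classes up to shift. By \eqref{eq:Serre}, the geometric intersection numbers of $h^j(V_i)$ with $V_1,\dots,V_\mu$ are therefore bounded.

The curves $V_i$ bound no bigons, because faces have length at least $3$. Their complement consists of discs and collars. So they fill $\Sigma$, and only finitely many isotopy classes of curves satisfy a given bound on these intersection numbers. Hence a power of $h$ fixes the isotopy class of every $V_i$. By the Alexander method, $h$ has finite order up to free isotopy, and so it is represented by a periodic map $\psi$, see \cite[Prop.~2.8, Thm.~7.1]{FM}.

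Choose an arrow $i\to j$ of $Q\setminus C$ with $j-i$ minimal. There is no longer path from $i$ to $j$ in $Q\setminus C$, so no arrow of $C$ joins $i$ and $j$. Therefore $V_i\cdot V_j\neq0$. Let $p$ be the largest index such that $V_p\cdot V_q\neq0$ for some $q$, and fix such a $q$. By the Picard--Lefschetz formula, the coefficient of $[V_p]$ in $h_*[V_q]-[V_q]$ is $\pm V_p\cdot V_q$. Hence $\psi\neq1$.
\end{proof}

\begin{proposition}\label{prop:Seifert}
Suppose that $\Lambda$ is twisted fractionally Calabi--Yau. Then $\X$ is simply connected, $\partial E\cong S^3$, and the binding is the link of $\check f$ for some $f$ in Table~\ref{table}.
\end{proposition}

\begin{proof}
Up to isotopy relative to the boundary, $h$ agrees with $\psi$ outside the collars. On the $j$-th collar it interpolates to the identity by turning through an angle $2\pi c_j$. The rational numbers $c_j$ are the fractional Dehn twist coefficients. Since $h$ is a product of right-handed Dehn twists, we have $c_j\geq0$, see \cite[Secs.~2, 3]{HKM}. If $c_j=0$, then the periodic map $\psi$ fixes a boundary circle pointwise, so $\psi=1$. Hence all $c_j$ are positive.

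The suspension flow of $\psi$ is a circle action on the complement of a neighbourhood of the binding. It is linear on each boundary torus, and its orbits there are not meridians because $c_j\neq0$. So it extends to a circle action on $\partial E$ without fixed points, for which the components of the binding are orbits. The $c_j$ have the same sign, so the action induces the binding orientation either on all components or on none.

An orientable Seifert manifold other than $\mathbb{RP}^3\#\mathbb{RP}^3$ is prime \cite{Or}. By Lemma~\ref{lem:surface}, it follows that $b_1(\X)\leq1$. Suppose that $b_1(\X)=1$, so that $\partial E\cong S^1\times S^2$. The binding bounds a page, and its homology class is a non-zero rational multiple of that of a regular orbit. Hence a regular orbit is trivial in $\pi_1(\partial E)=\ZZ$. The base of the action is then a closed orientable 2-orbifold with fundamental group $\ZZ$, which is impossible. Thus $b_1(\X)=0$. So $\X$ is simply connected and $\partial E\cong S^3$.

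Every circle action on $S^3$ without fixed points is conjugate, up to a finite kernel, to $z\cdot(x,y)=(z^px,z^qy)$ with $p,q$ positive and coprime \cite{Or}. The conjugating map may reverse the orientation. Complex conjugation preserves the orientation of $S^3$ and reverses all orbits. So the binding is the link of
\[
x^\varepsilon y^\eta(x^{rq}+y^{rp}),\qquad \varepsilon,\eta\in\{0,1\},
\]
or its mirror image, where $r$ counts the components off the coordinate axes. Here $r\geq1$ and the Milnor number is at least $2$, because $b_1(\Sigma)=\mu\geq2$.

The monodromy of a plane curve singularity is a product of right-handed Dehn twists. Its mirror image therefore has $c_j\leq0$, and cannot occur. Finally, up to exchanging $x$ and $y$, the displayed polynomials of Milnor number at least $2$ are exactly the polynomials $\check f$.
\end{proof}

\begin{theorem}\label{thm:CY}
A bordered algebra $\Lambda$ is twisted fractionally Calabi--Yau if and only if $\Db(\Lambda)\simeq\D_f$ for some $f$ in Table~\ref{table}. In this case $\Lambda$ is planar, and $\Db(\Lambda)\simeq\D_{f'}$ for every $f'$ in the table with the same $\mu$ and $\hat c$.
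\end{theorem}

\begin{proof}
The condition is sufficient because $\D_f$ is fractionally Calabi--Yau. Conversely, let $\Lambda$ be twisted fractionally Calabi--Yau. By Proposition~\ref{prop:Seifert}, it is planar and its binding is the link of some $\check f$. This link is also the binding of the Lefschetz fibration given by a Morsification of $\check f$. Propositions~\ref{prop:Fukaya} and~\ref{prop:link} and Theorem~\ref{thm:HS} give $\Db(\Lambda)\simeq\D_f$. By Lemma~\ref{lem:weights}, the same argument applies to $f'$.
\end{proof}

We now turn to the congruence. The first half of the next proof adapts the construction of non-commutative crepant resolutions of Veronese subrings in \cite{HIMO}.

\begin{proposition}\label{prop:necessary}
If $\D_f$ is the derived category of a 2-representation-finite algebra, then $f$ is admissible.
\end{proposition}

\begin{proof}
Let $H=\ZZ\vt+\ZZ\vc\subset\LL$. Then $\LL/H$ is cyclic of order $r=n/m$. By Theorem~\ref{thm:HI}(3), the category $\D_f$ has a 2-cluster-tilting subcategory which is stable under $H$ and has finitely many $H$-orbits of indecomposable objects. Put
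\[
R'=\CC[x,y,u,v]/(uv-f),\qquad \deg u=\vt,\quad\deg v=\vw.
\]
This is a positively graded isolated singularity of dimension three. By Kn\"orrer periodicity, we obtain a 2-cluster-tilting subcategory $\C$ of $\CM^{\LL}R'$ with the same two properties. Let $M$ be the direct sum of representatives of its $H$-orbits, including $R'$.

\emph{Step 1: a crepant resolution.} Let $R_0=\bigoplus_{\vec h\in H}R'_{\vec h}$. This is the ring of invariants of the cyclic group $\Gamma_r$ of order $r$ which acts on $(x,y)$ by $(\zeta,\zeta^{-1})$ and fixes $u,v$. The action is free in codimension one and preserves the volume form. Hence $R_0$ is a normal Gorenstein domain, and
\[
B:=\bigoplus_{\vec h\in H}\Hom^{\LL}_{R'}(M,M(\vec h))\cong\End_{R_0}(M^{\Gamma_r}).
\]
The module $\Hom_{R'}(M,M)$ has depth at least $2$, and its second local cohomology is $\Ext^1_{R'}(M,M)$. The latter vanishes in all degrees in $H$. So $B$ is a Cohen--Macaulay $R_0$-module.

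The second syzygy of a graded $B$-module has the form $\bigoplus_{\vec h}\Hom^{\LL}(M,N(\vec h))$, where $N$ is the kernel of a map in $\C$ and so has depth at least $2$. A right $\C$-approximation of $N$ is surjective, and its kernel is Cohen--Macaulay. This kernel has a $\C$-resolution of length one. Thus $B$ has finite global dimension, and it is a non-commutative crepant resolution of $R_0$.

Let $e\in B$ be the projection onto the summand $R_0$ of $M^{\Gamma_r}$. Consider the representations of $B$ whose dimension vector with respect to $e,1-e$ is given by the ranks of the corresponding summands. Since $\dim R_0=3$, the main component $X$ of the moduli space of stable representations, for a generic stability condition, is a projective crepant resolution of $\Spec R_0$, see \cite[Thm.~6.3.1]{VdB}. The group $\Gamma=\Spec\CC[\LL]$ acts on $B$ and fixes $e$. So this resolution is $\Gamma$-equivariant.

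\emph{Step 2: a terminal model.} Let $Z$ be the minimal resolution of $\CC^2/\Gamma_r$. It is a toric surface with rays $e_i=(i,r-i)/r$ for $0\leq i\leq r$. Write $l=mi+\beta$ with $0\leq\beta<m$, and put $\alpha=m-\beta$. Then $\alpha\equiv k\pmod m$. Suppose that $f$ is not admissible, so that $\alpha,\beta\geq2$.

The monomial $x^ky^{-l}$ has order $-\beta$ along $e_i$ and order $\alpha$ along $e_{i+1}$. In the chart given by these two rays, the strict transform of the curve $g=0$ therefore has equation
\[
\varphi=z_2^{\alpha}-z_1^{\beta}.
\]
Its only singular point is the origin of this chart. Its branches there are the closures of the connected components of one $\Gamma$-orbit, so $\Gamma$ permutes them transitively.

The hypersurface $uv=f$ in $Z\times\CC^2$ is projective, birational and crepant over $\Spec R_0$. On $Z$ we have $f=\theta_1\cdots\theta_s\varphi$, where the $\theta_j$ are equations of toric prime divisors, repeated according to multiplicity. Blow up the ideals $(u,\theta_1\cdots\theta_j)$ for $1\le j\le s$. The result is a $\Gamma$-equivariant projective crepant model $Y\to\Spec R_0$, covered by charts $u'v'=\theta_j$ and $u'v=\varphi$.

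So $Y$ has exactly one singular point. It is an isolated $cA$ singularity, hence terminal. Its analytic class group is generated by the divisors $u'=\varphi_a=0$, where $\varphi_a$ runs over the branches of $\varphi$. The only relation is that their sum is zero. Thus $\Gamma$ fixes no non-zero class.

\emph{Step 3: comparison.} Choose a finite subgroup of $\Gamma$ which meets every component of $\Gamma$. Summing the translates of a very ample divisor, we obtain an effective very ample divisor $D$ on $X$ which is invariant under this subgroup. Both $X$ and $Y$ are terminal and crepant over $\Spec R_0$, so they are isomorphic in codimension one. By Step 2, the strict transform of $D$ is Cartier on $Y$. Its linear system has no fixed component.

Run the $D$-minimal model program on $Y$ over $\Spec R_0$. Every step is a flop. The program terminates, and flops of terminal threefolds preserve the analytic singularities \cite[Thms.~2.4, 4.1]{Ko}. On the final model $D$ is nef, hence semiample, and it defines a small morphism onto $X$. This is an isomorphism because $X$ is smooth. But the final model is singular, a contradiction.
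\end{proof}

For the converse we need symmetric plabic graphs. When $m=n/\gcd(n,k)$, the following lemma is part of the main result of \cite{PTZ}. We include a proof by periodic bridge decompositions, a method also used in \cite{Fr}.

\begin{lemma}\label{lem:symmetric}
Let $m$ divide $n$, and suppose that $k\equiv0,\pm1\pmod m$. Then the top cell of $\mathrm{Gr}(k,n)$ has a reduced plabic graph whose set of labels is invariant under adding $d=n/m$.
\end{lemma}

\begin{proof}
We may assume that $m\geq2$. Consider the bounded affine permutations $\pi$ of type $(k,n)$ with $\pi(i+d)=\pi(i)+d$. The top cell is given by one of them, namely $\pi(i)=i+k$. We show that each of them has a reduced plabic graph which is invariant under rotation of order $m$. We use descending induction on the length of $\pi$. Call $i$ \emph{fixed} if $\pi(i)\in\{i,i+n\}$.

Suppose that a period contains at least two non-fixed indices. Since $\pi(i+d)>\pi(i)$, there are consecutive non-fixed indices $i<j$ with $\pi(i)<\pi(j)$. Exchanging these two values gives a bounded affine permutation of greater length. Adding a bridge between the legs $i$ and $j$ to a reduced graph for it gives a reduced graph for $\pi$, see \cite[Sec.~7]{La}. The translates of the interval $[i,j]$ by multiples of $d$ are disjoint. So we can perform all $m$ exchanges at once and apply the induction hypothesis.

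If all indices are fixed, the graph consists of lollipops. If exactly one index $i$ in each period is non-fixed, then $\pi(i)=i+sd$ with $0<s<m$, and $k\equiv s\pmod m$. Hence $s=1$ or $s=m-1$. The required graph is then a star with $m$ legs, together with lollipops.
\end{proof}

\begin{proposition}\label{prop:existence}
If $f$ is admissible, then $\D_f$ is the derived category of a planar 2-representation-finite algebra.
\end{proposition}

\begin{proof}
The polynomials $xy(x-y)$ and $x^3-y^3$ have the same $\mu$ and $\hat c$, and both are admissible. By Theorem~\ref{thm:CY} we may therefore assume that $n\geq3$. Let $G$ be a graph as in Lemma~\ref{lem:symmetric}, and use the notation of Theorem~\ref{thm:BKM}. Let $P$ and $N$ be the direct sums of the $n$ shifts of $S/(g)$ and of $S/(yg)$ respectively. Define an $R$-module by $T=T_G$ in types I and II, and by $T=T_G\oplus N$ in type III. Let $J$ be its $\ZZ/n$-graded stable endomorphism algebra.

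\emph{Step 1: $J$ is the Jacobian algebra of a connected quiver with potential in a disc.} In each case the potential is the sum of the anticlockwise faces minus the sum of the clockwise faces.

In type I, the algebra $J$ is the quotient of $A$ by the boundary idempotents. So we delete from $Q_G$ the boundary vertices and the faces through them, as in \cite{Pa}. The remaining quiver is connected, since it is mutation equivalent to a grid \cite{Sc}.

In type II, a map from $T_G$ to a free $R$-module has image in the multiples of $y$, and $yR\cong S/(g)$. Hence $J=A/(y)$, where $y$ is regarded as an endomorphism of $P$. Delete from $Q_G$ the boundary arrows equal to $y$ and the faces containing them. For a boundary arrow equal to $x$, the rest of its face equals $y$. So the Jacobian algebra of the result is $A/(y)$. The endpoints of a deleted arrow are still joined by the path $x$, which is non-zero in $A/(y)$ because $k\geq2$. Thus the quiver is connected.

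In type III, first attach a digon along each boundary arrow equal to $x$. This does not change $A$, and now all boundary arrows equal $y$. Subdivide each of them by a new vertex. This corresponds to the factorization $y=\pi\iota$, where $\iota\colon P\to N$ is multiplication by $y$ and $\pi\colon N\to P$ is the projection. All faces now have length at least $3$. Let $\tilde A$ be the path algebra of this quiver modulo the relations for the internal arrows. We have
\begin{gather*}
\Hom(N,T_G)=\Hom(P,T_G)\pi,\qquad \Hom(T_G,N)=\iota\Hom(T_G,P),\\
\End(N)=\iota\End(P)\pi\oplus\bigoplus_{j\geq0}\CC^nx^j .
\end{gather*}
Hence $\End(T)$ is the direct sum of $\tilde A$ and the spaces $\CC^nx^j\subset\End(N)$ with $j\geq1$. Since $N\cong xR$, the maps which factor through a free module form the ideal generated by $x\in\End(N)$. Therefore $J=\tilde A/(\iota x,\,x\pi)$. These relations are the cyclic derivatives with respect to the boundary arrows, as required.

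In the three types the quiver has $kl+1-n$, $kl+1$ and $kl+1+n$ vertices. In each case this is the number $\mu$ in Table~\ref{table}.

\emph{Step 2: a cut.} Fix a summand $P_0$ of $P$. Lift the grading of each $M_I$ to $\LL$ so that the generator of $\Hom^{\ZZ/n}(P_0,M_I)$ has degree $0$. In type III, grade $N$ so that $\pi$ has degree $0$. Then
\[
J=\bigoplus_{j\in\ZZ}\sHom^{\LL}_R(T,T(j\vt)).
\]
Composing with the generators shows that every arrow has non-negative degree, and every face has degree $1$. So the arrows of degree $1$ that lie in the quiver of Step 1 form a cut $C$. An oriented cycle gives a positive power of $t$ in $A$, so it has positive degree. Hence the complement of $C$ is acyclic. Also, the arrows are nilpotent in the finite dimensional algebra $J$, so completion does not change the Jacobian algebra.

\emph{Step 3: selfinjectivity.} The class of $\vw$ in $\ZZ/n$ has order $m$, and the labels of $G$ are invariant under the subgroup of that order. Let $T_1,\dots,T_\mu$ be the non-projective indecomposable summands of $T$. Then there are a permutation $\sigma$ and integers $h_i$ with
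\begin{equation}\label{eq:sigma}
T_i(\vw)\cong T_{\sigma(i)}(h_i\vt).
\end{equation}
Since $(\vw)$ is the Serre functor of $\D_f$, it follows that $J$ is selfinjective, and that the socles of its indecomposable projective modules lie in the degrees $h_i$. By Theorem~\ref{thm:HI}(1), the algebra $\Lambda=J_C$ is 2-representation-finite. By Steps 1 and 2, it is bordered.

Compare the lowest $\delta$-degrees of the two sides of \eqref{eq:sigma} and sum over $i$. This gives $\mu\,\delta(\vw)=\delta(\vt)\sum_ih_i$. By Theorem~\ref{thm:HI}(2), the Calabi--Yau dimension of $\Lambda$ is
\[
\frac{2\sum_ih_i}{\mu+\sum_ih_i}=\frac{2\delta(\vw)}{\delta(\vt)+\delta(\vw)}=2\delta(\vw).
\]
So $\Lambda$ has the same invariants $\mu$ and $\hat c$ as $\D_f$. Theorem~\ref{thm:CY} shows that $\Lambda$ is planar and that $\Db(\Lambda)\simeq\D_f$.
\end{proof}

The two remaining classification results now follow.

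\begin{theorem}\label{thm:admissible}
For $f$ in Table~\ref{table}, the following conditions are equivalent:
\begin{enumerate}
\item The category $\D_f$ is the derived category of a planar 2-representation-finite algebra.
\item The category $\D_f$ is the derived category of a 2-representation-finite algebra.
\item The polynomial $f$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{prop:necessary} shows that (2) implies (3), and Proposition~\ref{prop:existence} shows that (3) implies (1).
\end{proof}

\begin{theorem}\label{thm:2RF}
Let $\Lambda$ be a bordered 2-representation-finite algebra. Then $\Lambda$ is planar, and $\Db(\Lambda)\simeq\D_f$ for an admissible $f$. Every admissible $f$ arises in this way. The number $\mu$ of simple $\Lambda$-modules and the number $b$ of indecomposable summands of the basic 2-cluster-tilting module form a complete derived invariant of such algebras.
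\end{theorem}

\begin{proof}
By Theorem~\ref{thm:HI}(2), the algebra $\Lambda$ is twisted fractionally Calabi--Yau of dimension $\hat c=2(1-\mu/b)$. The first two assertions therefore follow from Theorems~\ref{thm:CY} and~\ref{thm:admissible}. The pairs $(\mu,b)$ and $(\mu,\hat c)$ determine each other. The second pair is a derived invariant, and it is complete by Theorem~\ref{thm:CY}.
\end{proof}

\begin{thebibliography}{STWZ}

\bibitem[BKM]{BKM} K. Baur, A. King, B. Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[BIKR]{BIKR} I. Burban, O. Iyama, B. Keller, I. Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008).

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

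\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem[CE]{CE} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[EL]{EL} T. Ekholm, Y. Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).

\bibitem[El]{El} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FPST]{FPST} S. Fomin, P. Pylyavskyy, E. Shustin, D. Thurston, \emph{Morsifications and mutations}, J. Lond. Math. Soc. 105 (2022).

\bibitem[Fr]{Fr} C. Fraser, \emph{Cyclic symmetry loci in Grassmannians}, preprint, 2020.

\bibitem[FU1]{FU1} M. Futaki, K. Ueda, \emph{Exact Lefschetz fibrations associated with dimer models}, Math. Res. Lett. 17 (2010).

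\bibitem[FU2]{FU2} M. Futaki, K. Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. 17 (2011).

\bibitem[GL]{GL} P. Galashin, T. Lam, \emph{Plabic links, quivers, and skein relations}, Algebr. Comb. 7 (2024).

\bibitem[GPS1]{GPS1} S. Ganatra, J. Pardon, V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).

\bibitem[GPS2]{GPS2} S. Ganatra, J. Pardon, V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[GK]{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[HS]{HS} M. Habermann, J. Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. 18 (2020).

\bibitem[HI1]{HI1} M. Herschend, O. Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. 147 (2011).

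\bibitem[HI2]{HI2} M. Herschend, O. Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem[HIMO]{HIMO} M. Herschend, O. Iyama, H. Minamoto, S. Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).

\bibitem[HKM]{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

\bibitem[Iy]{Iy} O. Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011).

\bibitem[IO]{IO} O. Iyama, S. Oppermann, \emph{Stable categories of higher preprojective algebras}, Adv. Math. 244 (2013).

\bibitem[IW]{IW} O. Iyama, M. Wemyss, \emph{Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math. 738 (2018).

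\bibitem[Ja]{Ja} G. Jasso, \emph{$\tau^2$-stable tilting complexes over weighted projective lines}, Adv. Math. 273 (2015).

\bibitem[JKS]{JKS} B. T. Jensen, A. King, X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[Ke]{Ke} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[La]{La} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, in: Current developments in mathematics 2014, Int. Press, 2016.

\bibitem[Or]{Or} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem[Pa]{Pa} A. Pasquali, \emph{Self-injective Jacobian algebras from Postnikov diagrams}, Algebr. Represent. Theory 23 (2020).

\bibitem[PTZ]{PTZ} A. Pasquali, E. Th\"ornblad, J. Zimmermann, \emph{Existence of symmetric maximal noncrossing collections of $k$-element sets}, J. Algebraic Combin. 52 (2020).

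\bibitem[Po]{Po} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Sc]{Sc} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. Lond. Math. Soc. 92 (2006).

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Eur. Math. Soc., 2008.

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams, E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}

\end{document}
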